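\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}[1]{{\langle #1 \rangle}}
\newcommand{\Ax}{\operatorname{Ax}}

\begin{document}

\title{Commutators, Dehn twists, and free conjugacy separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The limit group $\bk{u,v,x,y\mid u^{22}v^{-22}=[x,y]}$ is not freely
  conjugacy separable, as a count of subwords shows. Towers over free
  groups are, as Dehn twists show. This gives elementary proofs of two
  theorems of Louder and Touikan.
\end{abstract}

\section{Introduction}

We study the extent to which homomorphisms to free groups distinguish
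conjugacy classes. Call a group \emph{freely conjugacy separable} if
two of its elements are conjugate as soon as their images are
conjugate under every homomorphism to a free group.

\begin{defn}
  A sequence of homomorphisms from $G$ to a free group is
  \emph{discriminating} if each non-trivial element of $G$ is killed
  by only finitely many of them. A \emph{limit group} is a finitely
  generated group admitting such a sequence.
\end{defn}

Louder and Touikan \cite{LT} proved two main theorems on this subject,
one negative and one positive. We give new proofs of both.

\begin{mainthm}\label{thm:negative}
  There is a limit group that is not freely conjugacy separable.
\end{mainthm}

Two examples appear in \cite{LT}. One depends on Magnus's theorem on
elements with the same normal closure \cite{Magnus} and on the theory
of strict homomorphisms. The other, a group also studied by Heil
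\cite{Heil}, depends on Ivanov's $C$-test words \cite{Ivanov}. Our
example, in Section \ref{sec:example}, has a single explicit relator,
and its two elements differ already in the abelianization. A count of
subwords shows that no free quotient separates them. The counting
function is one of Brooks's quasimorphisms \cite{Brooks}, and the
choice of the word to be counted is due to Tao \cite{Tao}.

In the other direction, Lioutikova \cite{Lioutikova} showed that
iterated centralizer extensions of free groups are freely conjugacy
separable. The second theorem of \cite{LT} extends this to towers.

\begin{mainthm}\label{thm:positive}
  Every tower $G$ over a non-abelian free group $\F$ (see Definition
  \ref{defn:tower}) has a discriminating sequence of retractions
  $f_i\colon G\to\F$ with the following properties.
  \begin{enumerate}
  \item A finite set of pairwise non-conjugate elements of $G$ has
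    pairwise non-conjugate images under $f_i$ for all large $i$.
  \item If $\gamma\in G$ is indivisible and has cyclic centralizer,
    then $f_i(\gamma)$ is indivisible for all large $i$.
  \end{enumerate}
\end{mainthm}

The proof in \cite{LT} rests on the existence of formal solutions to
$\forall\exists$-sentences over towers, a deep theorem of Sela
\cite{SelaII} and of Kharlampovich and Myasnikov \cite{KMift}. We use
no formal solutions, closures or shortening arguments. Instead we
prove, by induction on the height, the stronger statement that
\emph{conjugators lift}: an element of $\F$ that conjugates the image
of one tuple to the image of another comes from an element of $G$ that
does the same. Both parts of Theorem \ref{thm:positive} are special
cases. Section \ref{sec:twists} describes the effect of one Dehn twist
on this property, and Section \ref{sec:towers} applies at most two
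twists per level to a discriminating sequence. The tools are
cancellation in free groups, Bass--Serre theory, and the existence of
pseudo-Anosov maps. The use of high powers of twists goes back to
Baumslag \cite{Baumslag}, and it also underlies the test sequences of
\cite{SelaII}.

Section \ref{sec:complements} contains two complements. The first is a
proof, included for completeness, of the classical fact that towers
are discriminated by retractions. The second concerns the definition
of a tower. As in \cite{SelaI,GLS}, our surfaces are punctured tori or
have Euler characteristic at most $-2$. The wording of \cite{LT}
admits three further surfaces. We show that Theorem \ref{thm:positive}
becomes false if any one of them is allowed, so they have to be
excluded.

Throughout, $\F$ is a non-abelian free group with a fixed finite basis,
and $[x,y]=xyx^{-1}y^{-1}$. For $g\in\F$ we write $|g|$ for its length,
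and $\|g\|$ and $\Ax(g)$ for its translation length and its axis in the
Cayley tree. Limit groups inherit the following properties from free
groups: they are torsion-free, centralizers of non-trivial elements are
abelian and malnormal, and distinct conjugates of an element never
commute.

\section{A one-relator counterexample}\label{sec:example}

Fix $n\geq 22$ and let
\[
  L=\bk{u,v,x,y\mid u^nv^{-n}=[x,y]}.
\]

\begin{lem}\label{lem:count}
  If elements of a free group satisfy $u^nv^{-n}=[x,y]$, then $u$ and
  $v$ are conjugate.
\end{lem}

This is a consequence of Tao's gap theorem for the stable commutator
length of chains \cite[Theorem 1.1]{Tao}. Here is a direct proof that
counts the same word.

\begin{proof}
  Suppose not. Then $u$ and $v$ are conjugate to $p^k$ and $q^l$,
  where $p,q$ are indivisible cyclically reduced words and, by
  symmetry, either
  \begin{itemize}
  \item $p=q$ and $k\neq l$, or
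  \item $k\neq0$, $|q|\leq|p|$, and $q$ is not conjugate to
    $p^{\pm1}$.
  \end{itemize}
  Take $p$ lexicographically least among its cyclic permutations. Then
  two occurrences of $p$ in a word cannot overlap. Indeed, if
  $p=rs=s'r$ with $r,s$ non-empty, then $rs<rs'$ gives $s<s'$, while
  $s'r<sr$ gives $s'<s$.

  Let $h(g)$ be the number of occurrences of $p$ in the reduced word
  $g$ minus the number of occurrences of $p^{-1}$. Thus
  $h(g^{-1})=-h(g)$. If the product $gg'$ is reduced, then at most one
  $p$ and one $p^{-1}$ straddle the junction, so $h(gg')$ is within
  $1$ of $h(g)+h(g')$. In general there are reduced products $g=as$,
  $g'=s^{-1}b$ and $gg'=ab$, so
  \begin{equation}\label{eq:defect}
    |h(gg')-h(g)-h(g')|\leq3.
  \end{equation}

  We have $h(p^j)=j$, since $p$ is not conjugate to $p^{-1}$. In the
  second case above $h(q^j)=0$: an occurrence of $p^{\pm1}$ in $q^j$
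  would be a cyclic permutation of $q^{\pm1}$ if $|q|=|p|$, and would
  overlap its own shift by $|q|$ if $|q|<|p|$. In both cases,
  therefore, $|h(p^{kn})-h(q^{ln})|\geq n$.

  After a conjugation, the given equation takes the form
  \[
    p^{kn}\cdot g\cdot q^{-ln}\cdot g^{-1}\cdot y\cdot x\cdot
    y^{-1}\cdot x^{-1}=1 .
  \]
  Seven applications of \eqref{eq:defect} give
  $|h(p^{kn})-h(q^{ln})|\leq21$, a contradiction.
\end{proof}

We also need Baumslag's lemma \cite{Baumslag}: if $m\geq1$ and none of
$a_1,\dots,a_m\in\F$ commutes with $z$, then
$z^{\pm N}a_1\cdots z^{\pm N}a_m\neq1$ for all large $N$. A more
precise version is proved in Lemma \ref{lem:baumslag}.

\begin{proof}[Proof of Theorem \ref{thm:negative}]
  The map $L\to\Z/n$ that sends $u$ to $1$ and $v,x,y$ to $0$ shows
  that $u$ and $v$ are not conjugate. By Lemma \ref{lem:count} their
  images in every free group are conjugate.

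  It remains to see that $L$ is a limit group. It is the amalgam of
  the free groups $\bk{u,v}$ and $\bk{x,y}$ over a subgroup that is
  maximal cyclic in each. Define $\rho\colon L\to\F(a,b)$ by
  \[
    u\mapsto a,\qquad v\mapsto bab^{-1},\qquad x\mapsto a^n,\qquad
    y\mapsto b .
  \]
  Each factor has rank two and non-abelian image, so it maps
  injectively. Hence no element of a factor outside the amalgamated
  subgroup has an image that commutes with $z=[a^n,b]$. Let $\rho_N$
  be $\rho$ on $\bk{u,v}$ and $z^N\rho(\cdot)z^{-N}$ on $\bk{x,y}$. By
  Baumslag's lemma, applied to cyclically reduced forms, $(\rho_N)$ is
  discriminating.
\end{proof}

\section{Conjugators and Dehn twists}\label{sec:twists}

\begin{defn}
  Let $x,y$ be finite tuples of the same length in a group $H$. A
  homomorphism $f\colon H\to\F$ \emph{lifts conjugators from $x$ to
    $y$} if every $g\in\F$ with $gf(x)g^{-1}=f(y)$ equals $f(h)$ for
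  some $h\in H$ with $hxh^{-1}=y$. A sequence $(f_i)$ lifts
  conjugators from $x$ to $y$ if $f_i$ does so for all large $i$. It
  is a \emph{lifting sequence} if this holds for all $x$ and $y$.
\end{defn}

The condition is symmetric in $x$ and $y$, and is unchanged when either
tuple is conjugated. For non-conjugate tuples it says that the images
are non-conjugate. In particular, a lifting sequence is discriminating.

\subsection{Axes in the Cayley tree}

\begin{lem}\label{lem:overlap}
  If $z\neq z'$ are conjugate in $\F$, then $\Ax(z)\cap\Ax(z')$ has
  length less than $\|z\|$.
\end{lem}
\begin{proof}
  Otherwise $z'$ agrees with $z$ or $z^{-1}$ at some vertex. The action
  is free, so $z'=z^{-1}$, which is not conjugate to $z$.
\end{proof}

Say that $u\in H$ is \emph{long} for a sequence $f_i\colon H\to\F$ if
for each $h\in H$ there is a constant $K$ such that
$|f_i(h)|\leq K\|f_i(u)\|$ for all large $i$. Long elements let us pass
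from elements to tuples.

\begin{lem}\label{lem:long}
  Let $(f_i)$ be discriminating, let $x,y$ be tuples, and let $w$ be a
  word such that $u=w(x)$ is long and has cyclic centralizer. If
  $(f_i)$ lifts conjugators from $w(x)$ to $w(y)$, then it lifts
  conjugators from $x$ to $y$.
\end{lem}
\begin{proof}
  If $w(y)$ is not conjugate to $u$ there is nothing to lift, so assume
  $w(y)=u$. Let $u_0$ generate the centralizer of $u$. It is also long.
  Take $i$ large and put $U=f_i(u_0)$. A conjugator from $f_i(x)$ to
  $f_i(y)$ centralizes $f_i(u)$, so by hypothesis it is some $U^k$. We
  must show that $u_0^kxu_0^{-k}=y$. This follows from discrimination
  if $u_0$ centralizes $x$, and also if $|k|$ is bounded independently
  of $i$.

  So suppose that $u_0$ does not commute with the entry $x_1$. Put
  $a=f_i(x_1)$ and $b=f_i(y_1)=U^kaU^{-k}$, and let $\pi$ be the
  projection onto $A=\Ax(U)$. By Lemma \ref{lem:overlap} the segment
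  $\pi(aA)$ is shorter than $\|U\|$, and $\pi(bA)=U^k\pi(aA)$. If $p$
  is the point of $A$ nearest to $1$, then
  \[
    (|k|-1)\|U\|\leq d(\pi(ap),\pi(bp))\leq d(ap,bp)\leq|a|+|b|+|U|.
  \]
  Since $u_0$ is long, this bounds $|k|$.
\end{proof}

The next lemma records what the usual geometric proof of Baumslag's
lemma gives. Here $O(1)$ is a quantity bounded independently of $N$
and $j$.

\begin{lem}\label{lem:baumslag}
  Let $m\geq1$, and let $w$ and $z_j$ $(j\in\Z)$ be elements of $\F$
  with $z_{j+m}=wz_jw^{-1}$ and $[z_j,z_{j+1}]\neq1$. Define $P_j$ by
  $P_0=1$ and $P_j=P_{j-1}z_j^N$, and put $U=P_mw$. For large $N$ we
  have $U\neq1$, and $\Ax(U)$ consists of successive segments
  $I_j\subset P_j\Ax(z_j)$ of length $N\|z_j\|+O(1)$, separated by gaps
  of length $O(1)$. Moreover $UI_j=I_{j+m}$, and $U$ and
  $P_jz_jP_j^{-1}$ translate in the same direction along $I_j$.
\end{lem}
\begin{proof}
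  Choose $o_j\in\Ax(z_j)$ with $o_{j+m}=wo_j$. Concatenate the segments
  $[P_{j-1}o_j,P_jo_j]\subset P_j\Ax(z_j)$, of length $N\|z_j\|$, and
  the segments $P_j[o_j,o_{j+1}]$, of length $O(1)$. Since
  $UP_j=P_{j+m}w$, the element $U$ shifts this path by $m$ steps. The
  axes of $z_j$ and $z_{j+1}$ have bounded intersection, so only $O(1)$
  cancels between consecutive long segments. What is left is a
  $U$-invariant line.
\end{proof}

\subsection{The effect of one twist}

A \emph{labelled tree} for $H$ is an $H$-tree $T$ with a base vertex
$o$, an invariant orientation of the edges, and for each edge $e$ a
non-trivial \emph{label} $c_e$ in its stabilizer, such that
$c_{he}=hc_eh^{-1}$. If the segment $[p,q]$ consists of the edges
$e_1,\dots,e_k$, put
\[
  \kappa_N(p,q)=c_{e_1}^{\pm N}\cdots c_{e_k}^{\pm N},
  \qquad\text{and let}\qquad
  \tau_N(h)=\kappa_N(o,ho)\,h .
\]
The signs record the directions in which the edges are crossed. We have
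$\kappa_N(p,q)\kappa_N(q,r)=\kappa_N(p,r)$, from which it follows that
$\tau_N$ is a homomorphism, that moving $o$ changes it by a
conjugation, and that on the stabilizer of a vertex $p$ it is
conjugation by $\kappa_N(o,p)$. When there is one orbit of edges,
$\tau_N$ is the $N$th power of the usual Dehn twist of an amalgam or
HNN extension, so it is an automorphism.

For the rest of this section $H$ is a limit group, $T$ has one orbit of
edges, the labels are conjugates of $c$, and we assume:
\begin{itemize}
\item[$(\dagger)$] two edges that leave the same vertex, or enter the
  same vertex, have different labels.
\end{itemize}
A \emph{run} of a hyperbolic element is a maximal subpath of its axis
in $T$ with constant label. By $(\dagger)$, the edges of a run all
point the same way. A hyperbolic element is \emph{regular} if its axis
is not a single run. Otherwise it commutes with the label of its axis.
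A regular element has cyclic centralizer, because an element that fixes
its axis pointwise commutes with two non-commuting labels and is
therefore trivial.

\begin{prop}\label{prop:twist}
  Let $f_i\colon H\to\F$ be a discriminating sequence. If $N_i$ grows
  fast enough, then $f_i'=f_i\tau_{N_i}$ has the following properties.
  \begin{enumerate}
  \item\label{it:disc} The sequence $(f_i')$ is discriminating. An
    elliptic and a hyperbolic element have non-conjugate images for
    large $i$.
  \item\label{it:long} Hyperbolic elements are long.
  \item\label{it:root} Let $u$ be regular, and suppose that a period of
    its axis consists of one edge or of two oppositely oriented edges.
    Then $f_i'(u)$ is indivisible for large $i$.
  \item\label{it:lift} Suppose that $(f_i)$ lifts conjugators between
    any two pairs of the form $(c_e,c_{e'})$ with $e,e'$ adjacent. Then
    $(f_i')$ lifts conjugators from $x$ to $y$ whenever $\bk{x}$
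    contains a regular element.
  \end{enumerate}
\end{prop}

\begin{proof}
  In each estimate we first fix the elements of $H$ involved, then take
  $i$ large, and then take $N$ large. The terms $O(1)$ may depend on
  $i$. As $H$ is countable, a single sequence $N_i$ meets each of the
  resulting lower bounds on $N$ for all large $i$. Write $f=f_i$,
  $f'=f\tau_N$ and $z=f(c)$, and call the translates of $\Ax(z)$
  \emph{$z$-lines}. By Lemma \ref{lem:overlap}, a $z$-line is the axis
  of exactly one conjugate of $z$, and distinct $z$-lines overlap in
  less than $\|z\|$.

  If $u$ is elliptic, then $f'(u)$ is conjugate to $f(u)$. If the axis
  of $u$ is a single run with label $c'$, then $\tau_N(u)$ is conjugate
  to $(c')^{kN}u$ for some $k\neq0$. In that case $\Ax f'(u)$ is a
  $z$-line and $\|f'(u)\|=|k|N\|z\|+O(1)$.

  If $u$ is regular, number its runs $R_j$ $(j\in\Z)$ in order, so that
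  $uR_j=R_{j+m}$ with $m\geq1$. Let $R_j$ have label $c_j$ and signed
  length $k_j\neq0$. Move $o$ to the start of $R_1$ and apply Lemma
  \ref{lem:baumslag} with $z_j=f(c_j)^{k_j}$ and $w=f(u)$. Then
  $U=f'(u)$ and $P_jf(c_j)P_j^{-1}=f'(c_j)$, so $I_j$ lies in the
  $z$-line $\ell_j=\Ax f'(c_j)$. Consecutive $\ell_j$ are distinct, and
  a $z$-line other than $\ell_j$ meets $I_j$ in less than $\|z\|$.
  Hence:
  \begin{itemize}
  \item[$(*)$] the $\ell_j$ are distinct, they occur in order along
    $\Ax f'(u)$, and they are exactly the $z$-lines that meet
    $\Ax f'(u)$ in length at least $N/2$.
  \end{itemize}

  \emph{Proof of \ref{it:disc} and \ref{it:long}.} We have seen that
  $\|f'(u)\|=\|f(u)\|$ for elliptic $u$, and that
  $\|f'(u)\|\geq N\|z\|/2$ for hyperbolic $u$. Moreover
  $|f'(h)|\leq d_T(o,ho)N\|z\|+O(1)$ for every $h\in H$.

  \emph{Proof of \ref{it:root}.} By $(*)$, a proper root of $f'(u)$
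  takes each $\ell_j$ to $\ell_{j+s}$, for some $0<s<m$. It then
  conjugates $f'(c_j)$ to $f'(c_{j+s})$ and preserves the direction of
  $\Ax f'(u)$, so $k_j$ and $k_{j+s}$ have the same sign. This is
  impossible if $m=1$, or if $m=2$ and $k_1=-k_2$.

  \emph{Proof of \ref{it:lift}.} By Lemma \ref{lem:long} it is enough
  to lift conjugators from a regular element $u$ to an arbitrary
  element $v$. Let $gf'(u)g^{-1}=f'(v)$. Then $v$ is hyperbolic by
  \ref{it:disc}, and it is regular because $\Ax f'(u)$ is not a
  $z$-line. Let $m',c'_j,\ell_j'$ be its data. By $(*)$ there is an $s$
  with $g\ell_j=\ell'_{j+s}$ for all $j$. After multiplying $g$ by a
  power of $f'(v)$, we have $0\leq s<m'$.

  Thus $g$ conjugates the $f'$-image of $(c_0,c_1)$ to that of
  $(c_s',c_{s+1}')$. Each of these pairs fixes a vertex, so the
  automorphism $\tau_N$ merely conjugates it. Since $f$ lifts
  conjugators between the two pairs, so does $f'$. Hence $g=f'(h_s)$,
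  where $h_s$ conjugates $(c_0,c_1)$ to $(c_s',c_{s+1}')$. There is at
  most one such element of $H$, because $c_0$ and $c_1$ do not commute.
  So $h_s$ lies in a finite set independent of $i$. As
  $f'(h_suh_s^{-1})=f'(v)$, discrimination gives $h_suh_s^{-1}=v$.
\end{proof}

\section{Conjugators lift to towers}\label{sec:towers}

\begin{defn}
  Let $\Sigma$ be a compact connected surface, possibly non-orientable,
  which is a once-punctured torus or has $\chi(\Sigma)\leq-2$. Attach
  each component of $\partial\Sigma$ to a $K(G,1)$ along an element of
  infinite order, or attach $\Sigma$ at a point if it is closed. The
  fundamental group $H$ of the result is a \emph{regular quadratic
    extension} of $G$ if some retraction $H\to G$ sends $\pi_1\Sigma$
  to a non-abelian group. The Bass--Serre tree of this splitting of $H$
  is the \emph{level tree}.
\end{defn}

\begin{defn}\label{defn:tower}
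  An \emph{abelian extension} of $G$ is a group $G*A$ or
  $G*_{\bk c}(\bk c\oplus A)$, where $A$ is free abelian of finite rank
  and $c$ generates its own centralizer in $G$. A \emph{tower over
    $\F$} is a group obtained from $\F$ by finitely many regular
  quadratic extensions and abelian extensions.
\end{defn}

By a \emph{centralizer extension} we mean $\bk{G,t\mid[t,C]=1}$, where
$C$ is the centralizer in $G$ of some $c\neq1$. Label the edge $[o,to]$
of its Bass--Serre tree by $c$. The edges that leave $o$ are indexed by
the cosets $gC$ and have labels $gcg^{-1}$, and the same is true of the
edges that enter $o$. So $(\dagger)$ holds.

The following is the classical reason why towers are limit groups
\cite{KMirr,SelaI,CG}. A proof is recalled in Section
\ref{sec:discriminate}.

\begin{prop}\label{prop:discriminate}
  Let $H$ be a centralizer extension or a regular quadratic extension
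  of a limit group $G$. Every discriminating sequence $G\to\F$ extends,
  term by term, to a discriminating sequence $H\to\F$.
\end{prop}

Let $H$ be a regular quadratic extension of $G$, and give $\Sigma$ a
hyperbolic metric with geodesic boundary. We use the following standard
facts \cite{Thurston,Penner,CB}. The surface $\Sigma$ has a
pseudo-Anosov homeomorphism $\varphi$. Its attracting geodesic
lamination $\Lambda$ has no closed leaf, and each complementary region
is an ideal polygon or a crown around one boundary component. If a
geodesic arc crosses $\Lambda$, and $c$ is a simple closed geodesic in
the interior of $\Sigma$, then the arc crosses the geodesic homotopic
to $\varphi^n(c)$ for all large $n$.

Let $B\subset\Sigma$ be the attaching set. If $\Sigma$ is closed, take
the point $B$ outside $\Lambda$ and outside all closed geodesics. A
\emph{curve} will be a two-sided simple closed geodesic in the interior
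of $\Sigma$. A curve $c$ determines a one-edge splitting of $H$ over
$\bk c$. Let $T_c$ be its tree, based at a vertex fixed by $G$ and
labelled by conjugates of $c$. Since $c$ fixes only one vertex of the
level tree, its centralizer in $H$ is $\bk c$. So all edges of $T_c$
have different labels, $(\dagger)$ holds, and every hyperbolic element
is regular.

\begin{lem}\label{lem:curves}
  Let $K_1,\dots,K_r\leq H$ be finitely generated subgroups, none of
  them conjugate into $G$. There are curves $c,d$ such that each $K_j$
  contains an element hyperbolic in $T_c$, and $c$ crosses $d$ either
  exactly once, or exactly twice in opposite directions.
\end{lem}
\begin{proof}
  We first attach to each $K=K_j$ a geodesic $\gamma$ in $\Sigma$ such
  that $K$ contains an element hyperbolic in $T_c$ whenever $c$ crosses
  $\gamma$.

  Suppose some $u\in K$ is hyperbolic in the level tree. Its axis
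  passes through a surface vertex along two edges, which correspond to
  distinct components of the preimage of $B$ in $\widetilde\Sigma$. Let
  $\gamma$ be the image of the shortest path between these components.
  If $c$ crosses $\gamma$, then a lift of $c$ separates them, and $u$
  is hyperbolic in $T_c$.

  Otherwise $K$ fixes a vertex, by Serre's lemma \cite[I.6.5]{Serre},
  so we may assume $K\leq\pi_1\Sigma$. Here $K$ is non-trivial and lies
  in no boundary subgroup. So it contains a non-trivial non-peripheral
  element: if $a,b$ translate along different boundary lines, then the
  axes of $a^nb^n$ converge to a geodesic in the interior of
  $\widetilde\Sigma$. Let $\gamma$ be the closed geodesic of such an
  element.

  In either case $\gamma$ lies neither in a leaf nor in a complementary
  region of $\Lambda$, so it crosses $\Lambda$.

  Next, there are curves $c_0,d_0$ that cross each other as required.
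  In a punctured torus take two curves that meet once. If
  $\chi(\Sigma)\leq-2$, cut $\Sigma$ along closed geodesics into pairs
  of pants. Two distinct ones are adjacent along a curve $d_0$, and we
  take $c_0$ in the four-holed sphere that they form. Finally, let
  $c,d$ be homotopic to $\varphi^n(c_0),\varphi^n(d_0)$ with $n$ large.
\end{proof}

\begin{prop}\label{prop:lifting}
  Every tower over $\F$ has a lifting sequence of retractions onto
  $\F$.
\end{prop}
\begin{proof}
  For $\F$ itself take the identity. Suppose that $G$ has a lifting
  sequence of retractions, and let $H$ be an extension of $G$. In the
  first two cases below, extend that sequence to a discriminating
  sequence $f_i\colon H\to\F$ by Proposition \ref{prop:discriminate}.
  Our twists fix $G$ pointwise. So $(f_i)$ and all its twists consist
  of retractions, and they lift conjugators between any two tuples that
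  are each conjugate into $G$.

  \medskip\noindent\textbf{Case 1:} \emph{$H$ is a regular quadratic
    extension.} Since $H$ is countable, it is enough to find one
  retraction that lifts conjugators for a given finite list of pairs of
  tuples $(x,y)$. Apply Lemma \ref{lem:curves} to those groups
  $\bk x,\bk y$ in the list that are not conjugate into $G$, obtaining
  curves $c$ and $d$.

  First twist $(f_i)$ along $T_d$. By Proposition
  \ref{prop:twist}(\ref{it:disc})--(\ref{it:root}), the new sequence is
  discriminating, $c$ is long, and the image of $c$ is eventually
  indivisible. That image then generates its centralizer, so
  conjugators from $c$ to $c$ lift. By Lemma \ref{lem:long},
  conjugators lift between any two tuples whose first entries are
  conjugates of $c$.

  This verifies the hypothesis of Proposition
  \ref{prop:twist}(\ref{it:lift}) for $T_c$. After a second twist,
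  along $T_c$, conjugators lift for every pair in the list.

  \medskip\noindent\textbf{Case 2:} \emph{$H=\bk{G,t\mid[t,C]=1}$ is a
    centralizer extension.} The centralizer of $c$ in $H$ is abelian,
  so it translates the axis of $t$ and equals $M=C\times\bk t$. Twist
  $(f_i)$ along the Bass--Serre tree to get $(f_i')$. The labels of
  adjacent edges lie in a common conjugate of $G$, so Proposition
  \ref{prop:twist}(\ref{it:lift}) applies.

  It remains to consider tuples $x,y$ such that neither $\bk x$ nor
  $\bk y$ contains a regular element. Every element of these groups is
  conjugate into $G$ or $M$. By Serre's lemma for $H=G*_CM$, we may
  assume that each of the tuples $x,y$ lies in $G$ or in $M$. If both
  lie in $G$ we are done, so suppose that $x$ lies in $M$ and has an
  entry $x_1\notin C$. This entry is hyperbolic. If $y$ lies in $G$,
  there is nothing to lift, by Proposition
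  \ref{prop:twist}(\ref{it:disc}). If $y$ lies in $M$, then for large
  $i$ a conjugator $g$ from $f_i'(x)$ to $f_i'(y)$ centralizes
  $f_i'(M)$, by malnormality of centralizers in $\F$. Hence $x=y$ by
  discrimination. Also $g\in f_i'(C)$, since conjugators from $c$ to
  $c$ lift to $G$. So $g$ lifts.

  \medskip\noindent\textbf{Case 3:} \emph{$H=G*\Z$.} Let $S$ be the
  closed orientable surface of genus two, and identify $\Z$ with a
  maximal cyclic subgroup of $\pi_1S$. As $\pi_1S$ maps onto a
  non-abelian subgroup of $\F$, Case 1 applies to $G*\pi_1S$. Since
  $\Z$ is malnormal in $\pi_1S$, normal forms show that $H$ is
  malnormal in $G*\pi_1S$. So conjugators between non-trivial tuples of
  $H$ lie in $H$, and a lifting sequence of retractions of $G*\pi_1S$
  restricts to one of $H$.

  \medskip Every abelian extension is a succession of extensions of the
  last two kinds, so the induction is complete.
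\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
  Take the sequence given by Proposition \ref{prop:lifting}. It is
  discriminating, and it eventually separates any two conjugacy
  classes. If $\gamma$ is indivisible and has cyclic centralizer, that
  centralizer is $\bk\gamma$. Conjugators from $\gamma$ to $\gamma$
  lift, so for large $i$ the centralizer of $f_i(\gamma)$ is
  $\bk{f_i(\gamma)}$. Thus $f_i(\gamma)$ is indivisible.
\end{proof}

\section{Complements}\label{sec:complements}

\subsection{Towers are discriminated by retractions}
\label{sec:discriminate}

We follow the usual plan \cite{SelaI,CG}, \cite[Appendix]{GLS}: cut the
surface into pieces on which the retraction is injective, and twist.

\begin{lem}\label{lem:pants}
  Let $\Sigma$ be a compact connected surface and $G$ a limit group.
  Let $r\colon\pi_1\Sigma\to G$ have non-abelian image and kill no
  boundary component. Then $\Sigma$ can be cut along disjoint simple
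  loops, possibly one-sided, into pairs of pants with non-abelian
  image.
\end{lem}
\begin{proof}
  It is enough to find one essential cut that preserves the hypotheses.
  If $\Sigma$ is not planar, then $\pi_1\Sigma$ is generated by
  non-separating simple loops. Cut along one that $r$ does not kill.
  The group $\pi_1\Sigma$ is generated by the group of the cut surface
  and one further element, which conjugates a new boundary element into
  that group. By malnormality of centralizers, the cut surface still
  has non-abelian image.

  If $\Sigma$ is planar with $k\geq4$ boundary components, write
  $\pi_1\Sigma=\bk{p_1,\dots,p_k\mid p_1\cdots p_k}$. Consider the
  cyclically consecutive pairs $p_j,p_{j+1}$ whose images do not
  commute. They cannot all contain the same generator, for then the
  images of the other generators would commute and $r$ would have
  abelian image. As $k\geq4$, two of these pairs are disjoint. Cut
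  along a loop that surrounds one of the two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:discriminate}]
  Let $f_i\colon G\to\F$ be discriminating. Suppose we have a
  homomorphism $r\colon H\to G$ and a labelled tree for $H$ such that
  \begin{enumerate}
  \item[(a)] $r$ is injective on vertex stabilizers;
  \item[(b)] $r(\kappa_1(p,q))\neq1$ whenever $p\neq q$ and the labels
    along $[p,q]$ have commuting images under $r$.
  \end{enumerate}
  Then $(f_ir\tau_{N_i})$ is discriminating if $N_i$ grows fast enough.
  Indeed, non-trivial elliptic elements survive by (a). Divide the axis
  of a hyperbolic element $u$ into maximal subpaths whose labels have
  commuting images. If there are several, $u$ survives by (b) and Lemma
  \ref{lem:baumslag}. If there is only one, then $f_ir\tau_N(u)$ is
  conjugate to $z^Nw$ for some fixed $w$ and $z\neq1$, and again $u$
  survives. If $r$ is a retraction and $G$ fixes $o$, these maps extend
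  the $f_i$.

  For a centralizer extension take the retraction with $r(t)=1$.
  Adjacent labels with commuting images are equal, so (b) follows from
  $(\dagger)$.

  Now let $H$ be a regular quadratic extension with retraction $r$, and
  suppose first that $\partial\Sigma\neq\emptyset$. Cut $\Sigma$ as in
  Lemma \ref{lem:pants}. By our assumption on $\Sigma$, each pair of
  pants $P$ is adjacent to a two-sided cutting loop. Write
  $\pi_1P=\bk p*\bk q$, where $pq$ is that loop and $p,q$ are the other
  boundary components. Let $C_p$ be $\bk p$ if $p$ is a two-sided
  cutting loop, the group of the one-sided loop if $p$ runs twice
  around one, and the centralizer of $p$ in the adjacent copy of $G$ if
  $p\subset\partial\Sigma$. Define $C_q$ likewise. Pull these groups
  into $P$, using $G*_{\bk p}\pi_1P=G*_{C_p}(C_p*\bk q)$. Then $H$
  splits with vertex groups $G$ and the groups $C_p*C_q$, and with one
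  edge for each two-sided cutting loop and each component of
  $\partial\Sigma$.

  Two non-commuting abelian subgroups of a limit group generate their
  free product, because this is so in $\F$. Hence (a) holds. Label each
  edge of the splitting by a positive power of its loop, chosen so that
  the labels of different components of $\partial\Sigma$ are not
  conjugate in $G$, even up to inversion. At a vertex of type
  $C_p*C_q$, distinct edges have non-commuting labels, since
  $C_p,C_q,\bk{pq}$ are pairwise non-conjugate maximal abelian
  subgroups. So a path as in (b) is a single edge, or two edges that
  meet at a vertex of type $G$. Two such edges lie in different orbits,
  by malnormality of centralizers, and so (b) holds.

  If $\Sigma$ is closed, the same argument without the vertex $G$ gives
  a discriminating sequence $\sigma_i\colon\pi_1\Sigma\to\F$. Enumerate
  $G$ and $\pi_1\Sigma$, and choose $z_i\in\F$ that commutes with no
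  non-trivial image, under $f_i$ or $\sigma_i$, of their first $i$
  elements. By Baumslag's lemma, $f_i$ and
  $z_i^{N_i}\sigma_i(\cdot)z_i^{-N_i}$ together discriminate
  $G*\pi_1\Sigma$ if $N_i$ grows fast enough.
\end{proof}

\subsection{Three small surfaces must be excluded}

Read literally, the definition in \cite{LT} also allows the pair of
pants, the twice-punctured projective plane and the once-punctured
Klein bottle. For each of these we give an extension $H$ of
$\F=\F(a,b)$ and a finite set $S\subset H$ whose conjugacy classes are
not separated by any retraction $f\colon H\to\F$. In each example
$s,t\mapsto1$, $x\mapsto a$, $y\mapsto b$ is a retraction under which
the surface group has non-abelian image. The first element of $S$ is
non-peripheral in the surface group, so it is not conjugate into $\F$.
It follows that the elements of $S$ are pairwise non-conjugate.

\medskip\noindent\textbf{The pair of pants.} Let
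\[
  H=\bk{\F,s,t\mid a\cdot sbs^{-1}=t\,ab\,t^{-1}},\qquad
  S=\{asb^{-1}s^{-1},\ ab^{-1}\}.
\]
Up to conjugation by a power of $a$, the element $f(sbs^{-1})$ is a
reduced word $gbg^{-1}$ in which $g$ does not begin with $a^{\pm1}$.
Then $agbg^{-1}$ is cyclically reduced and conjugate to $ab$. So $g=1$,
and the two elements of $S$ have conjugate images.

\medskip\noindent\textbf{The twice-punctured projective plane.} Let
\[
  H=\bk{\F,x,s\mid x^2b=s\,a^2b\,s^{-1}},\qquad S=\{x,\ a\}.
\]
Here $f(x)^2$ is conjugate to $W=b^{-1}gwg^{-1}$, where $w$ is a cyclic
permutation of $a^2b$, the word $gwg^{-1}$ is reduced, and $g$ does not
begin with $b^{\pm1}$. The two halves of $W$ begin with $b^{-1}$ and
with the middle letter of $w$, so they differ. As $W$ is a square, it
cannot be cyclically reduced. Hence $g=1$ and $w$ is $a^2b$ or $ba^2$.
Thus $f(x)^2$ is conjugate to $a^2$, and $f(x)$ is conjugate to $a$.

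\medskip\noindent\textbf{The once-punctured Klein bottle.} Let
\[
  H=\bk{\F,x,y\mid x^2y^2=a^2b^2},\qquad S=\{[x,y],\ [a,b],\ [b,a]\}.
\]
In the cover of the rose that corresponds to $\bk{f(x),f(y)}$, the word
$a^2b^2$ lifts to a based loop that is trivial in homology modulo $2$.
This loop crosses every edge an even number of times, so $a$ and $b$
themselves lift to based loops. Therefore $f(x),f(y)$ is a basis of
$\F$. By Nielsen's theorem \cite{Nielsen}, the commutator of a basis is
conjugate to $[a,b]$ or $[b,a]$.

\end{document}
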